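\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\Mat}[2]{\mathrm{M}_{#1}(#2)}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Semi-Invariant Subrings: Sharp Hypotheses and Finite Extensions}
\author{Claude}
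\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of First says that the topologically semi-invariant subrings of a semiperfect quasi-$\pi$-regular ring are semiperfect. We extend it to kernels of derivations into \emph{separating} bimodules, with no topology involved, and to subrings that are one-sided direct summands. We also prove a converse: a Hausdorff linearly topologized ring is semiperfect and quasi-$\pi_\infty$-regular if and only if all topologically semi-invariant subrings of all its matrix rings are semiperfect.

We then settle First's conjecture on finite ring extensions. (1) The conjecture holds, even with ``finitely generated'' in place of ``finitely presented''. (2) Its two topological conditions are not needed for semiperfectness; for instance, every ring that is finitely presented as a right module over a complete semilocal ring is semiperfect. (3) The last statement fails for finitely generated extensions: there is a non-semiperfect ring that is generated by two elements, on either side, over a complete local ring.
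\end{abstract}

\maketitle

\section{Preface}
\label{sec:preface}

Rings are associative and unital, and subrings and homomorphisms respect the unit. We write $\Jac(R)$ for the Jacobson radical of $R$ and $R^\times$ for its unit group. A ring is \emph{orthogonally finite} if it has no infinite set of orthogonal idempotents. As in \cite{First}, ``$\pi$-regular'' means strongly $\pi$-regular. An \emph{LT ring} is a topological ring in which the open two-sided ideals form a basis of neighborhoods of $0$. Our LT rings are always \emph{Hausdorff}, and $\calI_R$ is the set of open ideals of $R$.

\medskip

We use the following notions from \cite{First}.
\begin{enumerate}
\item[(a)] A subring of $R$ is \emph{semi-invariant} if it has the form $\Cent_R(X)=\{r\in R: rx=xr\ \forall x\in X\}$, where $X$ is a subset of some ring $T\supseteq R$. It is \emph{T-semi-invariant} if $T$ can be taken to be an LT ring inducing the given topology of $R$.
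\item[(b)] An LT ring $R$ is \emph{quasi-$\pi$-regular} if every $a\in R$ commutes with an idempotent $e$ such that $ae$ is invertible in $eRe$ and $a^n(1-e)\to0$. This $e$ is unique and is called the \emph{associated idempotent} of $a$.
\item[(c)] $R$ is \emph{quasi-$\pi_\infty$-regular} if $\Mat{n}{R}$ is quasi-$\pi$-regular for all $n$. Complete semilocal rings and, more generally, inverse limits of semiprimary rings are examples \cite[Lm.~5.14]{First}.
\end{enumerate}
For discrete rings the prefixes ``T-'' and ``quasi-'' may be omitted. The main result of \cite{First} (Theorems 4.6 and 5.10 there) reads as follows.

\begin{thm}[First]\label{thm:First}
A T-semi-invariant subring $R_0$ of a semiperfect quasi-$\pi$-regular ring $R$ is semiperfect and quasi-$\pi$-regular, and $\Jac(R_0)^n\subseteq\Jac(R)$ for some $n$.
\end{thm}

The semiprimary case goes back to Bj\"ork \cite{Bjork} and Schofield \cite[Ch.~7]{Schofield}, and was recently revisited by Skryabin \cite[Appendix]{Skryabin}. The semilocal analogue is due to Camps and Dicks \cite{CD}. We strengthen Theorem~\ref{thm:First} in three ways.
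\begin{enumerate}
\item[(1)] The topology can be removed (Theorem~\ref{thm:main}). Semi-invariant subrings are the kernels of derivations $R\to M$, and what matters is that no nonzero element of the bimodule $M$ intertwines a unit with an element of $\Jac(R)$. This condition is also necessary, in a sense made precise there. The result covers discontinuous automorphisms and derivations, as well as finite algebras over arbitrary Henselian local rings. It gives the optimal value of $n$.
\item[(2)] The converse holds (Theorem~\ref{thm:converse}). An LT ring $R$ is semiperfect and quasi-$\pi_\infty$-regular \emph{if and only if} every T-semi-invariant subring of every $\Mat{n}{R}$ is semiperfect.
\item[(3)] A subring $R_0$ of a semiperfect quasi-$\pi$-regular ring is semiperfect whenever it is a direct summand as a left or right $R_0$-module (Theorem~\ref{thm:summand}). Here $R_0$ need not contain the associated idempotents of its elements, so a different argument is required.
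\end{enumerate}

The argument for (3) applies to finite ring extensions. Let $S$ be a semiperfect quasi-$\pi_\infty$-regular ring and let $S\to R$ be any ring homomorphism, which we suppress from the notation. Consider the conditions
\begin{enumerate}
\item[(Hd)] $\bigcap_{I\in\calI_S}RI=0$;
\item[(Ct)] for all $r\in R$ and $I\in\calI_S$ there is $I'\in\calI_S$ with $RI'r\subseteq RI$.
\end{enumerate}
First conjectured that if $R_S$ is finitely presented and (Hd) and (Ct) hold, then $R$ is semiperfect and quasi-$\pi_\infty$-regular in some topology \cite[Conj.~10.1]{First}. He verified this for discrete $S$, for algebras over commutative $S$, and for certain crossed products. Algebras over Henselian rings had been treated by Azumaya \cite{Azumaya} and V\'amos \cite{Vamos}. We prove:
\begin{enumerate}
\item[(4)] The conjecture is true, and it is enough that $R_S$ be finitely generated (Theorem~\ref{thm:conj}). Neither (Hd) nor (Ct) can be dropped from this statement.
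\item[(5)] If $R_S$ is finitely presented, then $R$ is semiperfect, with no need for (Hd) or (Ct) (Theorem~\ref{thm:fp}). For commutative $S$, finite generation suffices, whether or not the image of $S$ is central.
\item[(6)] In general, finite generation does not suffice, even if $S$ is complete local and (Ct) holds (Theorem~\ref{thm:counter}).
\end{enumerate}

Section~\ref{sec:prelim} collects known facts. Sections \ref{sec:main}, \ref{sec:converse} and \ref{sec:summand} prove (1), (2) and (3), and Section~\ref{sec:finite} treats finite extensions. The counterexamples are in Section~\ref{sec:counter}, and Section~\ref{sec:further} records what we could not decide.

\section{Preliminaries}
\label{sec:prelim}

Semiperfectness passes to quotients and to matrix rings, and a commutative semiperfect ring is a finite product of local rings. An orthogonally finite ring $E$ satisfies the descending chain condition on direct summands of $E_E$, and one-sided inverses in $E$ are two-sided \cite[\S6]{Lam}. We detect semiperfectness by the following criterion.

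\begin{thm}[Nicholson \cite{Nicholson}, Camillo--Yu \cite{CY}]\label{thm:exchange}
A ring $R$ is semiperfect if and only if it is orthogonally finite and for every $a\in R$ there is an idempotent $e\in aR$ with $1-e\in(1-a)R$.
\end{thm}

\begin{thm}[Dischinger \cite{Dischinger}; see {\cite[Pr.~4.2]{First}}]\label{thm:Disch}
Suppose that the chain $aR\supseteq a^2R\supseteq\cdots$ stabilizes for every $a\in R$. Then $R$ is $\pi$-regular, that is, every element has an associated idempotent for the discrete topology.
\end{thm}

By Levitzki's theorem \cite[Th.~2.5]{First}, a nil (non-unital) subring $N$ of $\Mat{d}{D}$, with $D$ a division ring, is nilpotent. In fact $N^d=0$, because the subspaces $N^iD^d$ decrease strictly until they vanish.

\begin{dfn}
A \emph{Fitting idempotent} of $a\in R$ is an idempotent $e\in R$ such that
\begin{enumerate}
\item[(A)] $ea=ae$;
\item[(B)] $ae$ is invertible in $eRe$;
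\item[(C)] $a^k(1-e)\in\Jac(R)$ for some $k\geq1$.
\end{enumerate}
The ring $R$ is \emph{Fitting} if each of its elements has a Fitting idempotent.
\end{dfn}

These are the strongly $\pi$-rad clean rings of Diesl \cite{Diesl}. Let $e$ be a Fitting idempotent of $a$ and put $f=1-e$. Then $1-af$ is a unit and $f=(1-a)f(1-af)^{-1}$, so
\begin{equation}\label{eq:exch}
e\in aR,\qquad 1-e\in(1-a)R.
\end{equation}
Thus an orthogonally finite Fitting ring is semiperfect. Note also that $e=0$ if $a\in\Jac(R)$, that $e=1$ if $a\in R^\times$, and that surjective homomorphisms preserve Fitting idempotents.

\begin{lem}\label{lem:top}
Let $R$ be a semiperfect quasi-$\pi$-regular ring. Then $j^n\to0$ for all $j\in\Jac(R)$. The associated idempotent $e$ of $a\in R$ is its only Fitting idempotent, and $eR=\bigcap_n a^nR$.
\end{lem}

\begin{proof}
The first claim is \cite[Lm.~5.9(i)]{First}, and $\Jac(R)$ is open by \cite[Rm.~5.12(ii)]{First}. Hence, given (A), condition (C) is equivalent to $a^n(1-e)\to0$. By (B), $e\in a^nR$ for all $n$. If $x\in\bigcap_n a^nR$, then $(1-e)x\in a^n(1-e)R$ for all $n$, so $(1-e)x$ lies in every open ideal and is zero.
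\end{proof}

\section{Properties Inherited by Kernels of Derivations}
\label{sec:main}

Let $\partial:R\to M$ be a derivation into an $R$-bimodule. Then $R_0=\ker\partial$ is a subring. Since $\partial(u^{-1})=-u^{-1}(\partial u)u^{-1}$, we have
\begin{equation}\label{eq:rational}
R_0\cap R^\times=R_0^\times,\qquad\text{and hence}\qquad R_0\cap\Jac(R)\subseteq\Jac(R_0).
\end{equation}
These kernels are exactly the semi-invariant subrings. Indeed, $\Cent_R(X)$ is the kernel of the derivation $r\mapsto(rx-xr)_{x\in X}\in T^X$. Conversely, $\ker\partial$ is the equalizer of the homomorphisms $r\mapsto(r,0)$ and $r\mapsto(r,\partial r)$ into the trivial extension $R\ltimes M$, and equalizers are semi-invariant \cite[Pr.~3.1]{First}.

\begin{dfn}
An $R$-bimodule $M$ is \emph{separating} if, for $j\in\Jac(R)$, $u\in R^\times$ and $m\in M$, each of the equations $jm=mu$ and $um=mj$ implies $m=0$.
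\end{dfn}

Products of separating bimodules are separating. For a local ring $R$ and $M=R$, the condition is familiar from the study of bleached local rings \cite{BDD}. The related requirement that a Fitting idempotent of $a$ commute with the centralizer of $a$ defines the pseudopolar rings of \cite{WC}.

\begin{prp}\label{prp:sep}
\begin{enumerate}
\item[(i)] Let $R$ be semiperfect and quasi-$\pi$-regular. If $\bigcap_{I\in\calI_R}IM=0$ and $\bigcap_{I\in\calI_R}MI=0$, then $M$ is separating.
\item[(ii)] Let $R$ be a module-finite algebra over a commutative local ring $(C,\frakm)$. If $cm=mc$ for all $c\in C$ and $m\in M$, then $M$ is separating. If $C$ is Henselian, then $R$ is semiperfect and Fitting.
\end{enumerate}
\end{prp}

\begin{proof}
By symmetry we only consider the equation $jm=mu$. It gives $j^km=mu^k$ for all $k$.

(i) By Lemma~\ref{lem:top}, $m=j^kmu^{-k}$ lies in $IM$ for every open ideal $I$.

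(ii) We have $\frakm R\subseteq\Jac(R)$, and $j^k\in\frakm R$ for some $k$. By the Cayley--Hamilton theorem, $j^k$ is a root of a monic polynomial $p\in C[Y]$ whose other coefficients lie in $\frakm$. Then $m\,p(u^k)=p(j^k)m=0$ and $p(u^k)\in R^\times$, so $m=0$.

Now let $C$ be Henselian. Module-finite $C$-algebras are semiperfect \cite{Azumaya}, so $C[a]$ is a finite product of local rings for each $a\in R$. Let $e$ be the sum of the identities of those factors in which $a$ is a unit. Then $a(1-e)\in\Jac(C[a])$, so one of its powers lies in $\frakm C[a]\subseteq\Jac(R)$.
\end{proof}

In part (ii) of the next theorem, $M$ is regarded as an $(R\times R)$-bimodule by $(r,s)m=rm$ and $m(r,s)=ms$. If $M$ is separating over $R$, then it is separating over $R\times R$.

\begin{thm}\label{thm:main}
Let $R$ be a semiperfect Fitting ring and let $M$ be an $R$-bimodule. Write $R/\Jac(R)\cong\prod_i\Mat{d_i}{D_i}$ with division rings $D_i$, and put $d=\max_i d_i$.
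\begin{enumerate}
\item[(i)] Suppose that $M$ is separating, and let $R_0$ be the kernel of a derivation $\partial:R\to M$. Then $R_0$ is semiperfect and Fitting, and
\[\Jac(R_0)^d\subseteq\Jac(R).\]
Moreover, each Fitting idempotent in $R$ of an element $a\in R_0$ lies in $R_0$ and is a Fitting idempotent of $a$ there.
\item[(ii)] Suppose that $M$ is not separating. Then there is a derivation $R\times R\to M$ with kernel $R_0$ such that either $R_0$ is not Fitting, or no power of $\Jac(R_0)$ lies in $\Jac(R\times R)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $e$ be a Fitting idempotent of $a\in R_0$, and put $f=1-e$ and $m=\partial e$. Applying $\partial$ to $ae=ea$ gives $am=ma$. Applying it to $e^2=e$ gives $m=em+me$, so $eme=fmf=0$. Choose $k$ with $j:=a^kf\in\Jac(R)$, and note that $u:=a^ke+f$ is a unit. Then
\[j(fme)=(fme)u,\qquad u(emf)=(emf)j.\]
As $M$ is separating, $m=0$, that is, $e\in R_0$.

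By \eqref{eq:rational}, $ae+f\in R_0^\times$ and $j\in\Jac(R_0)$, so $e$ is a Fitting idempotent of $a$ in $R_0$. Thus $R_0$ is Fitting. It is orthogonally finite because $R$ is, so it is semiperfect.

If $a\in\Jac(R_0)$, then $e=0$, so $a$ is nilpotent modulo $\Jac(R)$. The image of $\Jac(R_0)$ in each $\Mat{d_i}{D_i}$ is therefore nil, and its $d$-th power vanishes.

(ii) Suppose that $jm=mu$ with $m\neq0$, $j\in\Jac(R)$ and $u\in R^\times$; the other case is symmetric. Let $R_0$ be the kernel of $(r,s)\mapsto rm-ms$. It contains $a=(j,u)$. Assume that $R_0$ is Fitting and that a power of $\Jac(R_0)$ lies in $\Jac(R\times R)$. A Fitting idempotent of $a$ in $R_0$ is then one in $R\times R$, so it equals $(0,1)$. But $(0,1)\in R_0$ means $m=0$.
\end{proof}

The first case of the following corollary is Theorem~\ref{thm:First}. No continuity is assumed in the other two.

\begin{cor}\label{cor:top}
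Let $R$ be semiperfect and quasi-$\pi$-regular, and let $R_0$ be
\begin{enumerate}
\item[(i)] a T-semi-invariant subring, or
\item[(ii)] the ring of invariants of an arbitrary set of automorphisms of $R$, or
\item[(iii)] the kernel of an arbitrary derivation into a separating bimodule, such as $R$ itself.
\end{enumerate}
Then $R_0$ is semiperfect and quasi-$\pi$-regular, and $\Jac(R_0)^d\subseteq\Jac(R)$.
\end{cor}

\begin{proof}
Case (iii) follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:top}; note that $R$ is separating by Proposition~\ref{prp:sep}(i). In case (i), the same proposition shows that the bimodule $T^X$ is separating. In case (ii), $r\mapsto\sigma(r)-r$ is a derivation into $R$ with the left action twisted by $\sigma$. This bimodule is separating, because $\sigma$ preserves $\Jac(R)$ and $R^\times$. Now take the product over all $\sigma$ in the given set.
\end{proof}

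\begin{remark}
(i) If $\Jac(R)$ is nil, then every bimodule is separating. In particular, if $R$ is semiprimary with $\Jac(R)^\ell=0$, then $\Jac(R_0)^{d\ell}=0$ for every semi-invariant subring $R_0$. Both exponents $d$ and $d\ell$ are optimal: for a field $k$, the centralizer in $\Mat{d}{k[t]/(t^\ell)}$ of the companion matrix of $Y^d-t$ is $k[Y]/(Y^{d\ell})$.

(ii) Theorem~\ref{thm:main} applies to more rings than Theorem~\ref{thm:First}. A Henselian valuation ring $C$ of rank $2$ is Fitting. It is not quasi-$\pi$-regular in any topology, since $\bigcap_nt^nC\neq0$ for some $t\in\Jac(C)$.

(iii) It also applies to more subrings. T-semi-invariant subrings are closed. On the other hand, the derivation $\C[[t]]\to\Omega_{\C((t))/\C(t)}$ has separating target by Proposition~\ref{prp:sep}(ii), and its kernel is the dense subring of algebraic power series.
\end{remark}

\section{The Converse}
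\label{sec:converse}

In this section we show that the hypotheses on the ring $R$ are forced as well. The tool is a supply of semi-invariant subrings that cut out subfields at the generic points of a commutative subring. The construction extends \cite[Pr.~3.3]{First}, which deals with central subfields.

\begin{lem}\label{lem:subfield}
Let $Z$ be a commutative subring of a ring $W$ and let $Q$ be a minimal prime of $Z$. Let $\kappa$ be the fraction field of $Z/Q$ and let $F\subseteq\kappa$ be a subfield. Then there is a semi-invariant subring $W_0\subseteq W$ such that $W_0\cap Z=\{z\in Z: z+Q\in F\}$.
\end{lem}

\begin{proof}
Put $U=W\otimes_Z\kappa$ and $U'=\kappa\otimes_ZW$, and let $\xi\in U$ and $\xi'\in U'$ be the elements $1\otimes1$. We claim that $\xi\neq0$.

The $(W,Z_Q)$-bimodule $W_Q=W\otimes_ZZ_Q$ is generated by $1\otimes1$. It is nonzero, because it contains $Z_Q$ by flatness. If $\xi=0$, then $1\otimes1\in W_Q\frakq$ for some finitely generated ideal $\frakq\subseteq QZ_Q$, whence $W_Q=W_Q\frakq$. But $\frakq$ is nilpotent, as $Q$ is minimal. This contradiction proves the claim. Similarly $\xi'\neq0$.

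Consider the $W$-bimodule $M=U\otimes_FU'$ and its element $m=\xi\otimes\xi'$. Since $F$ is a field, the map $\kappa\otimes_F\kappa\to M$ given by $\alpha\otimes\beta\mapsto\xi\alpha\otimes\beta\xi'$ is injective. For $z\in Z$ with image $\bar z\in\kappa$, it sends $\bar z\otimes1-1\otimes\bar z$ to $zm-mz$. Hence $zm=mz$ if and only if $\bar z\in F$. Take $W_0=\{w\in W:wm=mw\}$.
\end{proof}

\begin{prp}\label{prp:converse}
Let $R$ be a ring and $\calI$ a nonempty set of ideals of $R$. Assume that $\Cent_{\Mat{2}{R}}(X)\cap\Mat{2}{R_1}$ is semiperfect whenever $X\subseteq\Mat{2}{R}$ and $R_1$ is the preimage of a semi-invariant subring of $R/I$ with $I\in\calI$. Then $R$ is semiperfect, and every $a\in R$ has an idempotent $e$ satisfying \textup{(A)} and \textup{(B)} such that $a(1-e)$ is nilpotent modulo each $I\in\calI$.
\end{prp}

\begin{proof}
Taking $R_1=R$ and letting $X$ be the set of matrix units, we see that $R$ is semiperfect. Let $Z$ be a maximal commutative subring containing $a$, so that $Z=\Cent_R(Z)$. Adding to $X$ the scalar matrices over $Z$, we see that $Z$ is semiperfect. Hence there is an idempotent $e\in Z$ such that $ae$ is invertible in $eZ$ and $a(1-e)\in\Jac(Z)$.

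Fix $I\in\calI$ and let $\bar Z$ be the image of $Z$ in $R/I$. It is enough to show that all primes of $\bar Z$ are maximal, for then $\Jac(\bar Z)$ is nil. Suppose instead that $\bar Z$ has a minimal prime $Q$ such that $D=\bar Z/Q$ is not a field. We choose a subfield $F$ of the fraction field of $D$, and an element $c\in D\cap F$ that is not a unit of $D$, as follows.
\begin{itemize}
\item If $D$ contains no field, then it has characteristic $0$ and some prime number $p$ is not a unit of $D$. Take $F=\Q$ and $c=p$.
\item If $D$ contains a field $k$, let $c$ be a nonzero non-unit of $D$. It is transcendental over $k$. Take $F=k(c)$.
\end{itemize}
In both cases $Y^2-Y+c$ is irreducible over $F$.

By Lemma~\ref{lem:subfield}, there is a semi-invariant subring of $R/I$ whose preimage $R_1$ is such that $Z_1:=Z\cap R_1$ is the preimage in $Z$ of $B:=D\cap F$. Lift $c$ to $c_1\in Z_1$, and let $X$ consist of the scalar matrices over $Z$ together with the companion matrix $y$ of $Y^2-Y+c_1$. Then
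\[\Cent_{\Mat{2}{R}}(X)\cap\Mat{2}{R_1}=\Cent_{\Mat{2}{Z_1}}(y)\cong Z_1[Y]/(Y^2-Y+c_1).\]
This ring is semiperfect, and therefore so is its quotient $B'=B[Y]/(Y^2-Y+c)$. As $B'$ is a subring of the field $F[Y]/(Y^2-Y+c)$, it must be local. However, $c$ lies in a maximal ideal $\frakm$ of $B$, and $B'/\frakm B'\cong B/\frakm\times B/\frakm$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:converse}
\begin{enumerate}
\item[(i)] Let $R$ be an LT ring. If all T-semi-invariant subrings of $\Mat{2}{R}$ are semiperfect, then $R$ is semiperfect and quasi-$\pi$-regular. Consequently, $R$ is semiperfect and quasi-$\pi_\infty$-regular if and only if all T-semi-invariant subrings of all the rings $\Mat{n}{R}$ are semiperfect.
\item[(ii)] Let $R$ be a ring such that each $\Mat{n}{R}$ is separating as a bimodule over itself. Then all the rings $\Mat{n}{R}$ are semiperfect and Fitting if and only if, for all $n$, every derivation from $\Mat{n}{R}$ to a separating bimodule has semiperfect kernel.
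\end{enumerate}
\end{thm}

\begin{proof}
(i) Apply Proposition~\ref{prp:converse} with $\calI=\calI_R$. The ring $\Mat{2}{R_1}$ is the equalizer of two continuous homomorphisms from $\Mat{2}{R}$ to a discrete ring. So its intersection with a centralizer is T-semi-invariant by \cite[Pr.~5.4]{First}, and the proposition applies. For the equivalence, use this with $\Mat{n}{R}$ in place of $R$, together with Corollary~\ref{cor:top}.

(ii) One direction is Theorem~\ref{thm:main}. For the other, apply Proposition~\ref{prp:converse} to $R'=\Mat{n}{R}$ with $\calI=\{\Jac(R')\}$. Here $\Mat{2}{R_1}$ is the kernel of a derivation into a bimodule annihilated by $\Jac(\Mat{2}{R'})$ on both sides, and such a bimodule is separating. Centralizers in $\Mat{2}{R'}$ are kernels of derivations into separating bimodules by hypothesis. The same then holds for the intersections.
\end{proof}

For the discrete topology, part (i) says that \emph{a ring is semiperfect and $\pi_\infty$-regular if and only if all semi-invariant subrings of its matrix rings are semiperfect}. The passage to matrices is unavoidable, since by \eqref{eq:rational} every semi-invariant subring of a local ring is local.

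\section{One-Sided Direct Summands}
\label{sec:summand}

We now turn to subrings that may fail to contain the Fitting idempotents of their elements. In that situation we replace the idempotent by an approximation in the subring, and improve the approximation until the process stops.

\begin{lem}\label{lem:descent}
Let $R_0$ be a subring of an orthogonally finite ring $E$. Assume that for every $a\in R_0$:
\begin{enumerate}
\item[(a)] $aE\cap R_0=aR_0$;
\item[(b)] there are an idempotent $e\in aE$ and an element $c\in eE\cap R_0$ such that $1-c\in(1-a)R_0$.
\end{enumerate}
Then $R_0$ is semiperfect.
\end{lem}

\begin{proof}
Fix $a\in R_0$. Among the pairs $(e,c)$ satisfying (b) for $a$, choose one with $eE$ minimal. Let $(e',c')$ satisfy (b) for $c^2$. Then
\[e'E\subseteq c^2E\subseteq cE\subseteq eE\subseteq aE,\qquad 1-c'\in(1-c^2)R_0\subseteq(1-c)R_0\subseteq(1-a)R_0.\]
So $(e',c')$ also satisfies (b) for $a$, and minimality gives $c^2E=cE=eE$.

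Left multiplication by $c$ is therefore a surjective endomorphism of the projective module $eE$. It is right invertible in the orthogonally finite ring $\End(eE)\cong eEe$, hence invertible. In particular, it is injective on $eE$.

By (a), $c=c^2x$ for some $x\in R_0$. Put $g=cx\in eE\cap R_0$, so that $cg=c$. Then $g^2-g\in eE$ and $c(g^2-g)=0$, whence $g^2=g$. We have $g\in aE\cap R_0=aR_0$. Since $c(1-g)=0$, we also have $1-g=(1-c)(1-g)\in(1-a)R_0$. Theorem~\ref{thm:exchange} finishes the proof.
\end{proof}

\begin{thm}\label{thm:summand}
Let $R$ be a semiperfect quasi-$\pi$-regular ring and let $R_0$ be a subring that is a direct summand of $R$ as a left or as a right $R_0$-module. Then $R_0$ is semiperfect.
\end{thm}

\begin{proof}
By symmetry we may assume that there is a left $R_0$-linear retraction $\pi:R\to R_0$. We verify the conditions of Lemma~\ref{lem:descent} with $E=R$. Let $a\in R_0$. If $ar\in R_0$ for some $r\in R$, then $ar=a\pi(r)$, which gives (a).

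Let $e$ be the associated idempotent of $a$ and put $c=\pi(e)$. By Lemma~\ref{lem:top}, $e\in a^nR$ for all $n$, so $c\in\bigcap_na^nR_0\subseteq eR$. By \eqref{eq:exch}, $1-c=\pi(1-e)\in(1-a)R_0$. This gives (b).
\end{proof}

Such a subring is semi-invariant, being the centralizer in $R$ of $\pi\in\End_\Z(R)$. Example~\ref{ex:Herstein} shows that it need not satisfy the other two conclusions of Theorem~\ref{thm:First}.

\section{Finite Ring Extensions}
\label{sec:finite}

Say that a ring $S$ has \emph{property} (H) if every $\Mat{n}{S}$ is semiperfect, Fitting, and separating as a bimodule over itself. By Lemma~\ref{lem:top} and Proposition~\ref{prp:sep}, this holds for semiperfect quasi-$\pi_\infty$-regular rings and for module-finite algebras over Henselian local rings. Matrices act on the left of the column modules $S^n$.

\begin{lem}\label{lem:intertwine}
Let $S$ have property \textup{(H)}. Let $\alpha,\alpha'$ be square matrices over $S$ with Fitting idempotents $\eta,\eta'$. If $x$ is a rectangular matrix with $x\alpha=\alpha'x$, then $x\eta=\eta'x$.
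\end{lem}

\begin{proof}
The matrix $\diag(\alpha,\alpha')$ commutes with $\left[\begin{smallmatrix}0&0\\x&0\end{smallmatrix}\right]$. By Theorem~\ref{thm:main}(i), so does its Fitting idempotent $\diag(\eta,\eta')$.
\end{proof}

The last assertion of the next lemma is what replaces the Hausdorff condition.

\begin{lem}\label{lem:Fitting}
Let $S$ have property \textup{(H)} and let $N$ be a finitely generated right $S$-module. Assume that $N$ is finitely presented or that $S$ is commutative. Let $a\in E:=\End(N_S)$. Then there is an idempotent $e\in E$ satisfying \textup{(A)} and \textup{(B)} such that $1-e\in(1-a)E$, and such that $e(N)$ contains every finitely generated submodule $L$ with $a(L)=L$.
\end{lem}

\begin{proof}
Suppose first that there is an exact sequence $S^p\xrightarrow{\theta}S^q\to N\to0$. As in \cite[Pr.~3.7]{First}, $E$ is a quotient of the ring
\[W=\{\diag(\alpha_1,\alpha_0)\in\Mat{p+q}{S}:\theta\alpha_1=\alpha_0\theta\},\]
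which is the centralizer of $\diag(1,0)$ and $\left[\begin{smallmatrix}0&0\\\theta&0\end{smallmatrix}\right]$. Lift $a$ to $\diag(\alpha_1,\alpha_0)\in W$ and let $\eta_i$ be a Fitting idempotent of $\alpha_i$. By Theorem~\ref{thm:main}(i), $\diag(\eta_1,\eta_0)$ is a Fitting idempotent of this lift in $W$. Its image $e$ is a Fitting idempotent of $a$ in $E$, so only the claim about $L$ remains.

Let $P\to L$ be a projective cover. The surjection $a|_L$ lifts to a surjective endomorphism of $P$. This lift is an automorphism, because $\End(P)$ is orthogonally finite. Choose $P'$ with $P\oplus P'\cong S^r$, and extend the cover by zero and the automorphism by the identity on $P'$. We obtain $\bar g:S^r\to N$ with image $L$ and $u\in\Mat{r}{S}^\times$ such that $a\bar g=\bar gu$.

Lift $\bar g$ to $g:S^r\to S^q$. Then $\alpha_0g-gu=\theta h$ for some $h:S^r\to S^p$. The matrix $\alpha'=\left[\begin{smallmatrix}\alpha_1&h\\0&u\end{smallmatrix}\right]$ satisfies
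\[[\,0\ \ 1\,]\,\alpha'=u\,[\,0\ \ 1\,],\qquad [\,\theta\ \ g\,]\,\alpha'=\alpha_0\,[\,\theta\ \ g\,].\]
Let $\eta'$ be a Fitting idempotent of $\alpha'$, and apply Lemma~\ref{lem:intertwine} to both equations. The Fitting idempotent of $u$ is $1$, so the first equation shows that $\eta'=\left[\begin{smallmatrix}*&z\\0&1\end{smallmatrix}\right]$ for some $z$. The second then gives $\theta z+g=\eta_0g$. Hence $\bar g=e\bar g$, that is, $L\subseteq e(N)$.

Now suppose that $S$ is commutative. By the Cayley--Hamilton theorem, the subring $C=S[a]$ of $E$ is a quotient of $S[Y]/(\chi)$ for some monic $\chi$. The latter ring is the centralizer of a companion matrix, so it is semiperfect by Theorem~\ref{thm:main}(i). Thus $C$ contains an idempotent $e$ such that $ae$ is invertible in $eC$ and $af\in\Jac(C)$, where $f=1-e$. Then $f\in(1-a)C$. If $L$ is as in the statement, then $f(L)$ is a finitely generated $C$-module on which $af$ is surjective. So $f(L)=0$ by Nakayama's lemma.
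\end{proof}

\begin{thm}\label{thm:fp}
Let $S$ have property \textup{(H)}, for example let $S$ be semiperfect and quasi-$\pi_\infty$-regular, and let $S\to R$ be a ring homomorphism. Assume that $R_S$ is finitely presented, or that $S$ is commutative and $R_S$ is finitely generated. Then $R$ is semiperfect.
\end{thm}

\begin{proof}
Embed $R$ in $E=\End(R_S)$ by left multiplications. By Nakayama's lemma, the length of $R/R\Jac(S)$ bounds the number of nonzero terms in a direct decomposition of $R_S$. So $E$ is orthogonally finite. The map $\pi:E\to R$, $\pi(\alpha)=\alpha(1)$, is a left $R$-linear retraction, so condition (a) of Lemma~\ref{lem:descent} holds for $R\subseteq E$.

Let $a\in R$, take $e\in E$ as in Lemma~\ref{lem:Fitting}, and put $A=e(R)$. Then $A$ is a finitely generated $S$-submodule of $R$ with $aA=A$. The key point is that $A$ is a right \emph{ideal}. Write $A=\sum_ia_iS$ and $R=\sum_lx_lS$ with finite sums. The right ideal $L=AR=\sum_{i,l}a_ix_lS$ is finitely generated over $S$ and satisfies $aL=L$. Hence $L\subseteq A$.

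Put $c=\pi(e)\in A$. Then $cR\subseteq A$, which says that $c\in eE$. Moreover $e\in aE$ and $1-c=\pi(1-e)\in(1-a)R$. So condition (b) holds too, and $R$ is semiperfect.
\end{proof}

The next theorem contains \cite[Conj.~10.1]{First}. Its discrete case rests on Dischinger's theorem; compare \cite{AFS}.

\begin{thm}\label{thm:conj}
Let $S$ be semiperfect and quasi-$\pi_\infty$-regular and let $S\to R$ be a ring homomorphism. Assume that $R_S$ is finitely generated and that \textup{(Hd)} and \textup{(Ct)} hold. Then $\{RI\}_{I\in\calI_S}$ is a basis of neighborhoods of $0$ for a topology making $R$ an LT ring. This ring is semiperfect and quasi-$\pi_\infty$-regular.
\end{thm}

\begin{proof}
Write $R=\sum_{l=1}^qx_lS$. Given $I\in\calI_S$, condition (Ct) provides $I'\in\calI_S$ with $RI'x_l\subseteq RI$ for all $l$. Then $RI'\subseteq RI'R\subseteq RI$. So the left ideals $RI$ define the same topology as the two-sided ideals $RIR$, and this topology is Hausdorff by (Hd).

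The hypotheses pass to $\Mat{n}{R}$, and $R$ is orthogonally finite as in the previous proof. An orthogonally finite quasi-$\pi$-regular ring is semiperfect \cite[Lm.~5.9(ii)]{First}. It therefore suffices to show that $R$ is quasi-$\pi$-regular.

Fix a surjection $\varepsilon:S^q\to R$ of right $S$-modules and $v\in S^q$ with $\varepsilon(v)=1$. Given $a\in R$, choose $\alpha\in\Mat{q}{S}$ with $\varepsilon(\alpha w)=a\varepsilon(w)$ for all $w\in S^q$. Let $\eta$ be the associated idempotent of $\alpha$, and let $\beta$ be the inverse of $\alpha\eta$ in $\eta\Mat{q}{S}\eta$. Put
\[e=\varepsilon(\eta v),\qquad b=\varepsilon(\beta v).\]
Then $ab=e$.

Let $\fraka$ be an open ideal of $R$, and use bars for images in $\bar R=R/\fraka$. For all large $k$ we have
\[a^k\varepsilon(\eta S^q)=\varepsilon(\eta S^q),\qquad a^k\varepsilon((1-\eta)S^q)\subseteq\fraka.\]
Hence $\bar a^k\bar R$ is the image of $\varepsilon(\eta S^q)$ for all large $k$. Since $a$ was arbitrary, $\bar R$ is $\pi$-regular by Theorem~\ref{thm:Disch}.

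Let $e_\fraka\in\bar R$ be the associated idempotent of $\bar a$, and let $b_\fraka$ be the inverse of $\bar ae_\fraka$ in $e_\fraka\bar Re_\fraka$. For large $k$ we have $e_\fraka\bar R=\bar a^k\bar R$, and $(1-e_\fraka)\bar R$ is the right annihilator of $\bar a^k$. The displayed relations now give $\bar e,\bar b\in e_\fraka\bar R$ and $1-\bar e\in(1-e_\fraka)\bar R$. It follows that $\bar e=e_\fraka$, and then $\bar a\bar b=e_\fraka$ gives $\bar b=b_\fraka$.

This holds for every $\fraka$, and $R$ is Hausdorff. So $e^2=e$, $ea=ae$, $b=ebe$, $ab=ba=e$ and $a^k(1-e)\to0$.
\end{proof}

\section{Counterexamples}
\label{sec:counter}

In this section we show that:
\begin{enumerate}
\item[(1)] Theorem~\ref{thm:fp} fails for finitely generated extensions.
\item[(2)] Theorem~\ref{thm:conj} fails without (Ct) or without (Hd), even for finitely presented extensions.
\item[(3)] Theorem~\ref{thm:First} fails if the ambient ring only has a basis of open \emph{right} ideals.
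\end{enumerate}
Throughout, $k$ is an arbitrary field. A local ring is \emph{complete} if it is complete and Hausdorff for the powers of its radical.

\begin{thm}\label{thm:counter}
There exist a complete local $k$-algebra $S$, a homomorphism $S\to R$ satisfying \textup{(Ct)}, and an element $x\in R$ such that
\[R=S+xS=S+Sx,\qquad R/\Jac(R)\cong k\times k,\]
and $R$ has no idempotents other than $0$ and $1$. In particular, $R$ is not semiperfect.
\end{thm}

The construction was suggested by Drinfeld's description of $K_{-1}$ through operators that are idempotent up to finite rank \cite[\S3]{Drinfeld}, and by Bergman's examples of quotients of pro-nilpotent algebras \cite{Bergman}. We use neither result. The idea is to move a diagonal matrix from $0$ to $1$ along a chain of lines, one entry at a time, and then to complete the plane along the chain. Fix an infinite field $K\supseteq k$.

\begin{lem}\label{lem:chain}
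For every $n\geq1$ there exist a commutative $K$-algebra $A$, an element $t\in A$, $K$-algebra homomorphisms $\varepsilon_0,\varepsilon_1:A\to K$, and matrices $x,\rho\in\Mat{n}{A}$ such that:
\begin{enumerate}
\item[(i)] $A$ is a $t$-adically complete domain;
\item[(ii)] $\varepsilon_0(t)=\varepsilon_1(t)=0$, $\varepsilon_0(x)=0$ and $\varepsilon_1(x)=1$;
\item[(iii)] $x-x^2\equiv\rho\pmod t$, and $\rho$ has rank at most $2$ over the fraction field of $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose points $P_0,\dots,P_{n+2}\in K^2$, no three of them collinear; for instance, take them on a parabola. For $0\leq i\leq n+1$, let $\ell_i\in K[X,Y]$ be a linear equation of the line through $P_i$ and $P_{i+1}$. Let $B$ be the ring of rational functions on $K^2$ that are defined at all the $P_j$. It is a regular semilocal domain whose maximal ideals correspond to the $P_j$. Put $t=\ell_0\ell_1\cdots\ell_{n+1}$ and let $A$ be the $t$-adic completion of $B$.

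The ring $A$ is noetherian and $t\in\Jac(A)$. It is regular, since its completions at maximal ideals are the same as those of $B$. The spectrum of $A/tA=B/tB$ is the union of the irreducible closed sets $V(\ell_i)$, and consecutive ones meet. So it is connected, and $A$ has no nontrivial idempotents. A regular ring with this property is a domain, which proves (i).

For $1\leq i\leq n$, put $g_i=\prod_{j<i}\ell_j$ and $h_i=\prod_{j>i}\ell_j$. Among the chosen points, $g_i$ vanishes exactly at $P_0,\dots,P_i$, and $h_i$ vanishes exactly at $P_{i+1},\dots,P_{n+2}$. Hence $g_i+h_i\in B^\times$. Define
\[x_i=\frac{g_i}{g_i+h_i}\quad(1\leq i\leq n),\qquad x_0=1,\qquad x_{n+1}=0.\]
For $0\leq i,j\leq n+1$ we have
\begin{equation}\label{eq:cong}
x_i\equiv0\pmod{\ell_j}\ \text{ if } j<i,\qquad x_i\equiv1\pmod{\ell_j}\ \text{ if } j>i.
\end{equation}
Let $x=\diag(x_1,\dots,x_n)$. Evaluation at $P_0$ and at $P_{n+2}$ kills $t$, so it extends to homomorphisms $\varepsilon_0$ and $\varepsilon_1$ on $A$. Now \eqref{eq:cong} with $j=0$ and $j=n+1$ gives (ii).

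For $1\leq i,j\leq n$, put $\delta_j=x_j-x_j^2$ and $\chi_i=x_{i-1}(1-x_{i+1})$. Then $\delta_j$ is a multiple of $g_jh_j=t/\ell_j$. By \eqref{eq:cong}, $\chi_j\equiv1\pmod{\ell_j}$, and $\chi_i\equiv0\pmod{\ell_j}$ when $|i-j|\geq2$. Therefore, modulo $t$,
\[\chi_j\delta_j\equiv\delta_j,\qquad \chi_i\delta_j\equiv0\quad\text{if }|i-j|\geq2.\]
Set $\rho_{ij}=\chi_i\delta_j$ if $i-j$ is even, and $\rho_{ij}=0$ otherwise. Then $\rho\equiv x-x^2\pmod t$. Finally, $\rho$ is the sum of two matrices of rank at most $1$, one supported on the even indices and one on the odd indices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Denote the objects given by Lemma~\ref{lem:chain} for size $n$ by $A^{(n)}$, $t^{(n)}$, $x^{(n)}$ and $\rho^{(n)}$. Let
\[E=\prod_{n\geq1}\Mat{n}{A^{(n)}},\qquad t=(t^{(n)})_n,\qquad x=(x^{(n)})_n.\]
Then $t$ is central in $E$, and $E$ is $t$-adically complete. Hence $S=k+tE$ is a local ring with $\Jac(S)^m=t^mE$ for all $m\geq1$, and it is complete.

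Let $\calF\subseteq E$ be the set of sequences of matrices whose ranks, taken over the fraction fields, are bounded. This is a two-sided ideal, and $x-x^2\in tE+\calF$ by (iii). So the image $R$ of $k+kx+tE$ in $E/\calF$ is a subring. It receives a homomorphism from $S$, and $R=S+xS=S+Sx$. The image of each $t^mE$ is a two-sided ideal of $R$, so (Ct) holds.

Let $J$ be the image of $tE$ in $R$. Since $1+tE$ is a group, $J\subseteq\Jac(R)$. Suppose that $\lambda+\mu x\in tE+\calF$ with $\lambda,\mu\in k$. Apply $\varepsilon_0$ and $\varepsilon_1$ in each coordinate; this cannot increase ranks. We find that the scalar $n\times n$ matrices $\lambda$ and $\lambda+\mu$ have rank bounded independently of $n$, so $\lambda=\mu=0$. Thus $R/J\cong k[x]/(x^2-x)\cong k\times k$, and $J=\Jac(R)$.

Suppose that $R$ has a nontrivial idempotent. Then it or its complement is represented by an element $e=x+ty$ with $y\in E$ and $e-e^2\in\calF$. By (ii), for every $n$,
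\[\varepsilon_1\bigl(\det e^{(n)}\bigr)=1,\qquad \varepsilon_0\bigl(\det(1-e^{(n)})\bigr)=1.\]
Both determinants are therefore nonzero. As $A^{(n)}$ is a domain, $e^{(n)}(1-e^{(n)})$ has rank $n$. This contradicts $e-e^2\in\calF$.
\end{proof}

Replacing $R$ by $R\times S$ gives a non-semiperfect finite extension in which $S$ is a subring.

For (2), observe the following consequence of Lemma~\ref{lem:top}. If a semiperfect ring $R$ has an element $j\in\Jac(R)$ with $\bigcap_mj^mR\neq0$, then $R$ is not quasi-$\pi$-regular in any topology.

\begin{example}\label{ex:Herstein}
Let $F=k((t))$, and consider a variant of Herstein's ring \cite{Herstein}:
\[R=\begin{bmatrix}k[[t]]&F\\0&F\end{bmatrix},\qquad S=k[[t]]\times F\quad\text{(the diagonal)}.\]
The module $R_S$ is finitely generated and projective, so (Hd) holds. However, $j=te_{11}\in\Jac(R)$ and $e_{12}\in\bigcap_mj^mR$. So Theorem~\ref{thm:conj} needs (Ct).

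Moreover, $R$ is a left direct summand of the complete semilocal ring $\End(R_S)\cong k[[t]]\times\Mat{2}{F}$. The element $j$ maps to $(t,\diag(t,0))$, which is not nilpotent modulo the radical. Thus Theorem~\ref{thm:summand} is not a special case of Theorem~\ref{thm:main}.
\end{example}

\begin{example}
We adapt the familiar examples of non-separated quotients of complete modules. Let $V=\bigoplus_{n\geq0}V_n$, where $V_n$ is the cyclic $k[c]$-module with generator $v_n$ and annihilator $(c^{n+1})$. Put $\Lambda=k[c]\ltimes V$ and $S=k+t\Lambda[[t]]$. This is a commutative complete local ring. Let
\[s=t(c-t),\qquad z=\sum_{n\geq0}t^{n+3}v_n,\qquad w_n=-t\sum_{i=0}^nc^{n-i}t^iv_n.\]
Then $sw_n=t^{n+3}v_n$, so $z\in sS+t^mS$ for all $m$.

Suppose that $z=sw$ with $w\in S$. Multiplication by $s$ is injective on $V_n[[t]]$, so the $V_n[[t]]$-component of $w$ is $w_n$. The coefficient of $t$ in $w$ then has the nonzero component $-c^nv_n$ for every $n$, which is impossible. Hence the local ring $R=S/sS$ has $\bigcap_mt^mR\neq0$. It is finitely presented over $S$ and satisfies (Ct), so Theorem~\ref{thm:conj} needs (Hd).

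In particular, a complete local ring can have a non-Hausdorff finitely presented module. The existence of such a module is asked about at the end of \cite[\S10]{First}.
\end{example}

It is suggested in \cite[\S10]{First} that the conjecture should follow by extending Theorem~\ref{thm:First} to topologies given by right ideals. The last example shows that this extension fails.

\begin{example}
For distinct primes $p$ and $q$, put
\[T=\begin{bmatrix}\Q&\Q_p&\Q_q\\0&\Z_p&0\\0&0&\Z_q\end{bmatrix},\qquad
U_m=\begin{bmatrix}0&p^m\Z_p&q^m\Z_q\\0&p^m\Z_p&0\\0&0&q^m\Z_q\end{bmatrix}.\]
The $U_m$ are right ideals with zero intersection. For each $y\in T$ and each $m$ we have $yU_{m'}\subseteq U_m$ for large $m'$. So they define a Hausdorff ring topology on $T$. The diagonal $R=\Q\times\Z_p\times\Z_q$ inherits the product topology, in which it is semiperfect and quasi-$\pi_\infty$-regular. But $\Cent_R(\{e_{12},e_{13}\})\cong\Z_{(p)}\cap\Z_{(q)}$ is a non-local domain, so it is not semiperfect. (This is the subring of \cite[Ex.~6.6]{First}.) In particular, both intersections in Proposition~\ref{prp:sep}(i) are needed.
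\end{example}

\section{Further Remarks}
\label{sec:further}

Question 1 of \cite{First} asks for an intrinsic description of semi-invariant subrings. One is classical. They are the \emph{dominion} subrings, namely the subrings $R_0$ that contain every $r\in R$ with $r\otimes1=1\otimes r$ in $R\otimes_{R_0}R$; see \cite[Ch.~XI, \S1]{Stenstrom} and \cite{Skryabin}.

We leave two questions open.
\begin{enumerate}
\item[(1)] Let $S$ be semiperfect and quasi-$\pi_\infty$-regular, and let $R_S$ be finitely generated. We have shown that $R$ is semiperfect if $R_S$ is finitely presented, or if both (Hd) and (Ct) hold, and that (Ct) alone is not enough. Is (Hd) alone enough?
\item[(2)] Theorem~\ref{thm:converse}(i) is an equivalence when all matrix sizes are considered together. If the T-semi-invariant subrings of the single ring $\Mat{2}{R}$ are semiperfect, must $\Mat{2}{R}$ itself be quasi-$\pi$-regular?
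\end{enumerate}

\end{document}
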